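\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}

\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Proj}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZX}{\mathbb Z_{\mathcal X}}
\newcommand{\Hb}{\overline H}
\newcommand{\Filt}[1]{\nu_{\mathcal X}^{\ge #1}}
\newcommand{\Piece}[1]{\nu_{\mathcal X}^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}

\title{On reflections and the motive of the group of units of a central simple algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns the motive of the algebraic group $GL_1(A)$, where $A$ is a central simple algebra of degree $n$. For $n$ an odd prime, Shinder \cite{Sh}, developing an idea of Suslin, showed that this motive is, up to two Tate motives, a mixed Tate motive over the \v Cech simplicial scheme $\XX$ of the Severi--Brauer variety $SB(A)$. His main theorem computes the second differential of the resulting slice spectral sequence. We give a short proof of that theorem.

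The proof in \cite{Sh} identifies $SB(A)\times GL_1(A)$ with the automorphism scheme of a vector bundle and decomposes its motive over $SB(A)$. It then lifts each summand by a vanishing argument, compares two bases made of products of higher Chern classes, and finishes with Suslin's computation of the first boundary map of $M(SB(A))$. For the split group it relies on theorems of Biglari \cite{Big} and Pushin \cite{Pu}.

We replace these steps by two observations. First, the boundary between consecutive slices is a \emph{derivation} $D$, natural for morphisms defined over the base field (Lemma \ref{Leibniz}). Second, the reflection map $(e,u)\mapsto 1+(u-1)e$, where $e$ is an idempotent of rank one, is defined over the base field, and it pulls the $j$-th Chern class $c_j$ back to $h^{j-1}u$, where $h$ is the hyperplane class. Differentiating $h^{j-1}$ gives
$$
Dc_j=(j-1)\,c_{j-1},
$$
which determines the differential. This works for algebras of any degree (Theorem \ref{General}). The same map also decomposes the motive of $GL_n$ (Proposition \ref{Split}). Shinder's results on the slices and the differential \cite[Theorems 4.6 and 4.7]{Sh} follow, with integral coefficients and in his basis (Theorems \ref{Slices} and \ref{Differential}). We do not discuss his separate results on $SL_1(A)$ in degrees $2$ and $3$.

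Several ingredients are borrowed. The arguments identifying the slices (Lemma \ref{Descent} and Theorem \ref{Slices}) are those of Suslin and Shinder, and we include them in full. The reflection map is classical for unitary groups \cite{J}, as is the induction in Proposition \ref{Split}. Williams \cite{W} used the map to compute products and Steenrod operations in the motivic cohomology of the split group $GL_n$. For Severi--Brauer varieties, slices and differentials of this kind are studied by Kahn \cite{K}, Kahn and Levine \cite{KL}, and Tanania \cite{T}, who uses a multiplicative spectral sequence. The motive of $SL_1(A)$ in prime degree was determined by Merkurjev \cite{Mer}. The proofs below use no result from \cite{J,K,KL,Mer,Sh,T,W}.

The following notation is used throughout.

$\bullet$ $A$ is a central simple algebra of degree $n\ge2$ over a perfect field $F$. Only in Section 4.3 is $n$ prime.

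$\bullet$ $G=GL_1(A)$, $S=SB(A)$ and $K=F(S)$. We fix an isomorphism $A_K\cong M_n(K)$, so that $G_K=GL_{n,K}$ and $S_K=\Proj^{n-1}_K$.

$\bullet$ A motive is an object of Voevodsky's category $DM^{eff}_-(F)$ \cite{V0}, and $H^{p,q}(N)=\Hom(N,\ZZ(q)[p])$. A motive is \emph{split} if it is a finite direct sum of motives $\ZZ(q)[p]$.

$\bullet$ $\XX$ is the \v Cech simplicial scheme of $S$, and $\ZX=M(\XX)$.

$\bullet$ For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ we put $|I|=i_1+\dots+i_r$ and $l(I)=r$.

\section{Reflections in central simple algebras}

Let $E\subset A$ be the variety of idempotents $e$ for which the right ideal $eA$ has dimension $n$. It is a twisted form of the conjugacy class of $\mathrm{diag}(1,0,\dots,0)$. There are two morphisms over $F$:
$$
E\to S,\quad e\mapsto eA,
\qquad\qquad
\rho: E\times\Gm\to G,\quad (e,u)\mapsto 1+(u-1)e.
$$
The element $\rho(e,u)$ is invertible, with inverse $\rho(e,u^{-1})$.

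Let $[\alpha]\in K_1(GL_n)$ be the class of the universal invertible matrix.

\begin{lemma}
\label{Reflection}
Let $A=M_n(F)$. Then $M(E)\to M(\Proj^{n-1})$ is an isomorphism, and $\rho^*[\alpha]=[\OO(-1)]\cdot[u]$ in $K_1(E\times\Gm)$.
\end{lemma}

\begin{proof}
The map $E\to\Proj^{n-1}$ takes an idempotent to its image. It is a Zariski locally trivial bundle whose fibre is the affine space of complements to a line. On the affine variety $E\times\Gm$ we have $\OO^n=\mathrm{im}(e)\oplus\ker(e)$. The matrix $\rho(e,u)$ acts as $u$ on $\mathrm{im}(e)=\OO(-1)$ and as $1$ on $\ker(e)$.
\end{proof}

\section{The slice filtration and its boundary}

\subsection{Slices}

We use three standard facts about motives.

(a) The twist $N\mapsto N(1)$ is fully faithful \cite{V2}, and $H^{*,j}(N(q))=0$ for $j<q$. Put $f_qN=\underline{\Hom}(\ZZ(q),N)(q)$ for $q\ge0$ and $f_qN=N$ for $q<0$. There are functorial triangles
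$$
f_{q+1}N\to f_qN\to s_qN\to f_{q+1}N[1],
$$
compatible with twists and shifts, and $s_qN$ is the $q$-th twist of a motive \cite[\S1]{HK}. For a split motive, $f_q$ and $s_q$ select the summands of weight $\ge q$ and of weight $q$.

(b) Extension of scalars to $K$ is a passage to the limit over open subsets of $S$. It therefore commutes with $f_q$ and $s_q$, and the first sentence of (a) remains true for split motives over $K$.

(c) The map $\ZX\to\ZZ$ is an isomorphism over any splitting field of $A$. It induces isomorphisms $\ZX\otimes\ZX\cong\ZX$ and
$$
\Hom(N\otimes\ZX,N'\otimes\ZX)\cong\Hom(N\otimes\ZX,N'),
$$
see \cite[\S6]{V1}. If $Y$ is smooth and connected and $N_{F(Y)}=0$, then $N\otimes M(Y)=0$ \cite[Lemma 4.5]{V}.

A motive $N$ is said to be \emph{over $\XX$} if $N\otimes\ZX\to N$ is an isomorphism. Applying the last statement of (c) to $\cone(\ZX\to\ZZ)$ shows that $M(Y)$ is over $\XX$ whenever $F(Y)$ splits $A$. Applying it with $Y=S$ shows that a motive over $\XX$ which vanishes over $K$ is zero, because $\ZX$ is built from the motives of powers of $S$.

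For any motive $N$ put $\Filt{q}N=f_qN\otimes\ZX$ and $\Piece{q}N=s_qN\otimes\ZX$. For motives over $\XX$ this is the filtration used in \cite{Sh}. Its \emph{boundary} is the composite
$$
\partial_q:\Piece{q}N\to\Filt{q+1}N[1]\to\Piece{q+1}N[1].
$$

\begin{definition}
A motive $N$ is \emph{$K$-split} if $N_K$ is split. In this case we put
$$
\Hb(N)=H^{*,*}(N_K)\,\big/\,H^{*,>0}(K)\cdot H^{*,*}(N_K).
$$
\end{definition}

This is a free abelian group, with one generator of bidegree $(p,q)$ for each summand $\ZZ(q)[p]$ of $N_K$. Thus
$$
\Hb^{p,q}(N)=H^{p,q}(s_qN_K),\qquad \Hb(N\otimes N')=\Hb(N)\otimes\Hb(N').
$$
For a variety $Y$ with $K$-split motive, $\Hb(Y)=\Hb(M(Y))$ is a graded commutative ring. A morphism between split motives is block triangular with respect to weight, so it is invertible as soon as it is bijective on $\Hb$.

\begin{lemma}
\label{Descent}
Let $N$ be $K$-split. Extension of scalars gives
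$$
\Hom(\Piece{q}N,\ZX(q)[p])=\Hb^{p,q}(N),
$$
and a homogeneous basis $x_i\in\Hb^{p_i,q}(N)$ of $\Hb^{*,q}(N)$ defines an isomorphism $\Piece{q}N\cong\bigoplus_i\ZX(q)[p_i]$. If all weights of $N_K$ are less than $q$, then $\Filt{q}N=0$.
\end{lemma}

\begin{proof}
The map $H^{*,0}(C)\to H^{*,0}(C_K)$ is bijective for every motive $C$. Indeed, both sides are cohomological functors taking sums to products, so we may take $C=M(Y)$ with $Y$ smooth and connected. Then $Y_K$ is connected, as $S$ is geometrically integral, and both sides are $\ZZ$ in degree $0$.

Write $\Piece{q}N=C(q)$. By (a), (b) and (c),
$$
\Hom(\Piece{q}N,\ZX(q)[p])=H^{p,0}(C)=H^{p,0}(C_K)=\Hb^{p,q}(N).
$$
The cone of the morphism given by the $x_i$ is a motive over $\XX$ that vanishes over $K$, so it is zero. The same reasoning proves the last assertion.
\end{proof}

\subsection{The boundary as a derivation}

To fix signs, we take the shift to be $\ZZ[1]\otimes-$. A class $\gamma\in H^{k,1}(\XX)=\Hom(\ZX,\ZX(1)[k])$ acts on $\ZX(q)[p]=\ZX\otimes\ZZ(q)[p]$ as $\gamma\otimes\mathrm{id}$. By (a), every morphism $\ZX(q)[p]\to\ZX(q+1)[p+k]$ comes from a unique $\gamma$.

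We have $\Hb(S)=\ZZ[h]/(h^n)$ with $h=c_1(\OO(1))$. In the bases $1$ and $h$, the boundary $\partial_0$ of $M(S)$ is a morphism $\ZX\to\ZX(1)[3]$. We denote it by
$$
\delta\in H^{3,1}(\XX).
$$

\begin{lemma}
\label{Delta}
The class $\delta$ generates $H^{3,1}(\XX)$. For $k\ne3$, extension of scalars to $K$ is injective on $H^{k,1}(\XX)$.
\end{lemma}

\begin{proof}
By (a), $\Filt{2}M(S)$ has no cohomology of weight one. Hence the triangle $\Filt{1}M(S)\to M(S)\to\ZX$ gives exact sequences
$$
H^{k-3,0}(\XX)\xrightarrow{\ \delta\ }H^{k,1}(\XX)\to H^{k,1}(S).
$$
The left group is $\ZZ$ for $k=3$ and zero otherwise, by Lemma \ref{Descent} for $N=\ZZ$. The right group is $F^*$ for $k=1$, is $\mathrm{Pic}(S)$ for $k=2$, and is zero otherwise \cite[Lecture 4]{MVW}. It embeds in $H^{k,1}(S_K)$, since $S$ is projective and geometrically integral. Both claims follow.
\end{proof}

Let $m\ZZ$ be the annihilator of $\delta$. Let $N$ be $K$-split, and view $x\in\Hb^{p,q}(N)$ as a morphism $\Piece{q}N\to\ZX(q)[p]$. By Lemma \ref{Descent}, the composite $x[1]\circ\partial_{q-1}$ is a row of classes in $H^{*,1}(\XX)$. These classes vanish over $K$, where the filtration splits, so by Lemma \ref{Delta} they are integer multiples of $\delta$. Therefore
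\begin{equation}
\label{DefD}
x[1]\circ\partial_{q-1}=\delta\cdot Dx
\end{equation}
for a unique $Dx\in\Hb^{p-2,q-1}(N)/m$. This defines an additive operator $D$ on $\Hb(N)/m$. It commutes with pull-back along any morphism of $K$-split motives over $F$, since the slice triangles are functorial. By the definition of $\delta$,
\begin{equation}
\label{Dh}
Dh=1\quad\text{in }\Hb(S)/m.
\end{equation}

\begin{lemma}
\label{Leibniz}
Let $N$ and $N'$ be $K$-split, $x\in\Hb(N)$ and $y\in\Hb(N')$. Then
$$
D(x\otimes y)=Dx\otimes y+x\otimes Dy.
$$
Consequently $D$ is a derivation of $\Hb(Y)/m$ for any smooth variety $Y$ with $K$-split motive.
\end{lemma}

\begin{proof}
Suppose first that $N'=\ZZ(b)[p]$. Then $Dy=0$, and the formula holds because the slice triangles of $N\otimes N'$ are those of $N$ tensored with $N'$. As $\ZX\to\ZZ$ is bijective on $\Hb$, naturality extends this to the case where $N'$ is a finite sum of motives $\ZX(b)[p]$. By symmetry the formula also holds when $N$ is such a sum; the Koszul signs agree because $D$ has even degree.

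In general, let $x$ and $y$ have weights $a$ and $b$. They are pulled back from $\cone(f_{a+1}N\to N)$ and $\cone(f_{b+1}N'\to N')$, so we may assume that $N_K$ has weights $\le a$ and $N'_K$ has weights $\le b$. Then we have morphisms $\Piece{a}N=\Filt{a}N\to N$ and $\Piece{b}N'=\Filt{b}N'\to N'$, which induce on $\Hb$ the projections to weights $a$ and $b$. The difference of the two sides of the formula has weight $a+b-1$, so its only possible components have weights $(a,b-1)$ and $(a-1,b)$. They are detected by pull-back to $\Piece{a}N\otimes N'$ and $N\otimes\Piece{b}N'$ respectively. Both pull-backs are zero, by Lemma \ref{Descent} and the previous paragraph.

For the last assertion, pull back along the diagonal of $Y$.
\end{proof}

\section{The motive of $GL_1(A)$}

\subsection{The split case}

The higher Chern classes \cite{Gil}, \cite{Pu} are natural group homomorphisms $c_j:K_1(Y)\to H^{2j-1,j}(Y)$, for $Y$ smooth. We need only their value on a line bundle $L$ multiplied by a unit $u\in H^{1,1}(Y)$:
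$$
c_j([L]\cdot[u])=(-\lambda)^{j-1}u,\qquad\lambda=c_1(L)\in H^{2,1}(Y).
$$
This is the rank one case of the product formula for Chern classes. It amounts to the Whitney formula $1+\epsilon\sum_jc_j=(1+\lambda+\epsilon u)/(1+\lambda)$, where $\epsilon$ generates $H^1$ of the simplicial circle.

On $GL_n$ we write $c_j=c_j([\alpha])$ and $c_I=c_{i_1}\cdots c_{i_r}$. By Lemma \ref{Reflection}, for a matrix algebra the motive of $E\times\Gm$ is split, the group $\Hb(E\times\Gm)$ has the basis $h^i,\ h^iu$ with $0\le i<n$, and
\begin{equation}
\label{Pullback}
\rho^*c_j=h^{j-1}u.
\end{equation}

\begin{proposition}
\label{Split}
The classes $c_I$ define an isomorphism
$$
M(GL_n)\to T_n=\bigoplus_{I\subset\{1,\dots,n\}}\ZZ(|I|)[2|I|-l(I)].
$$
\end{proposition}

\begin{proof}
The statement does not involve $A$, and we use induction on the size $n$ of the matrices, starting from $n=0$. Let $\pi:GL_n\to W=\Aff^n-\{0\}$ take a matrix to its last column. For $U\subset W$ open, $\pi$ and the classes $c_I$ with $n\notin I$ give a morphism
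$$
M(\pi^{-1}U)\to M(U)\otimes T_{n-1}.
$$
Suppose that $\pi$ has a section $s$ over $U$. Then $\pi^{-1}U\cong U\times GL_{n-1}\times\Aff^{n-1}$, with zero section $(w,g)\mapsto s(w)\,\mathrm{diag}(g,1)$. On the zero section $c_j=c_j(s)+c_j(g)$. By induction our morphism is thus an endomorphism of $M(U)\otimes T_{n-1}$ which is unitriangular with respect to inclusion of the sets $I$, and so is invertible. Sections exist wherever one coordinate is nonzero, so by Mayer--Vietoris the morphism is invertible for $U=W$.

Now $M(W)=\ZZ\oplus\ZZ(n)[2n-1]$. Hence $M(GL_n)$ is split, and $\Hb(GL_n)$ has a basis $c_I,\ c_I\sigma$ with $n\notin I$, where $\sigma$ has bidegree $(2n-1,n)$. No other basis element has this bidegree, so $c_n$ is an integer multiple of $\sigma$ in $\Hb(GL_n)$. Since $\rho^*c_n=h^{n-1}u$ is a basis element, $c_n=\pm\sigma$. Thus $M(GL_n)\to T_n$ is bijective on $\Hb$, and is an isomorphism.
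\end{proof}

\subsection{The general case}

For an arbitrary $A$, the motives of $G$ and $E\times\Gm$ are therefore $K$-split, the $c_I$ form a basis of $\Hb(G)$, and (\ref{Pullback}) holds in $\Hb(E\times\Gm)$. We have $c_j^2=0$ in $\Hb(G)$, because this ring is graded commutative and torsion free. By Lemma \ref{Descent} the $c_I$ give isomorphisms
\begin{equation}
\label{SlicesG}
\Piece{q}M(G)\cong\bigoplus_{|I|=q}\ZX(q)[2q-l(I)].
\end{equation}
For $|I|=q$ and $|J|=q+1$ denote the corresponding component of $\partial_q$ by
$$
\partial_{I,J}:\ZX(q)[2q-l(I)]\to\ZX(q+1)[2q+3-l(J)].
$$

\begin{theorem}
\label{General}
Let $A$ have any degree $n\ge2$. If $J$ results from $I$ by replacing one element $i_t$ with $i_t+1\notin I$, then $\partial_{I,J}=i_t\,\delta$. All other components are zero.
\end{theorem}

\begin{proof}
We have $Dc_1=0$ and $Du=0$, since $\Hb^{-1,0}$ vanishes for $G$ and for $E\times\Gm$. The morphisms $\rho$ and $E\times\Gm\to S$ are defined over $F$, so the pull-backs along them commute with $D$. For $j\ge2$, formulas (\ref{Dh}) and (\ref{Pullback}) and Lemma \ref{Leibniz} give
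$$
\rho^*(Dc_j)=D(h^{j-1}u)=(j-1)h^{j-2}u=\rho^*\big((j-1)c_{j-1}\big).
$$
The element $Dc_j$ lies in $\Hb^{2j-3,j-1}(G)/m=(\ZZ/m)\,c_{j-1}$. On this group $\rho^*$ is injective, as $h^{j-2}u$ is a basis element. Hence $Dc_j=(j-1)c_{j-1}$, and by Lemma \ref{Leibniz} again
$$
D(c_{j_1}\cdots c_{j_r})=\sum_{t:\ j_t\ge2}(j_t-1)\,c_{j_1}\cdots c_{j_t-1}\cdots c_{j_r}.
$$
The terms with a repeated index vanish. By (\ref{DefD}), $\partial_{I,J}$ is $\delta$ times the coefficient of $c_I$ in $Dc_J$.
\end{proof}

\subsection{The case of prime degree}

Let $n\ge3$ be prime. Let $Z\subset\Aff^{n^2}-\{0\}$ be the variety of nonzero noninvertible elements of $A$, and put $M=M_Z(\Aff^{n^2}-\{0\})[-1]$. This is the fibre of $M(G)\to M(\Aff^{n^2}-\{0\})$. Splitting off the motive of the point $1\in G$ from both terms, we get a triangle
\begin{equation}
\label{Triangle}
M\to\widetilde M(G)\to\ZZ(n^2)[2n^2-1]\to M[1].
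\end{equation}

\begin{theorem}[Shinder]
\label{Slices}
1. The map $\widetilde H^{p,j}(G)\to H^{p,j}(M)$ is bijective for all $p$ and all $j<n^2$.

2. If $A$ is split, then
$$
M\cong\widetilde M(G)\oplus\ZZ(n^2)[2n^2-2],\qquad
\widetilde M(G)\cong\bigoplus_{I\ne\emptyset}\ZZ(|I|)[2|I|-l(I)].
$$

3. For every $A$, $M$ is a mixed Tate motive over $\XX$. Its only nonzero slices are $\Piece{n^2}M\cong\ZX(n^2)[2n^2-2]$ and
$$
\Piece{q}M\cong\Piece{q}M(G)\cong\bigoplus_{|I|=q}\ZX(q)[2q-l(I)],\qquad1\le q\le\tfrac{n(n+1)}2,
$$
where the isomorphisms are given by $M\to M(G)$ and (\ref{SlicesG}).
\end{theorem}

\begin{proof}
1. By (a), the third term of (\ref{Triangle}) has no cohomology of weight $j<n^2$.

2. The second isomorphism comes from Proposition \ref{Split}. The components of the second arrow of (\ref{Triangle}) then lie in the groups $H^{2d+l(I)-1,d}(F)$, where $d=n^2-|I|>0$ and $l(I)\ge1$. These groups are zero because the degree exceeds the weight, so the triangle splits.

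3. As $F$ is perfect, $Z$ has a finite stratification by smooth connected varieties $Y$. The Gysin triangles express $M$ as an iterated extension of twists and shifts of the $M(Y)$. The generic point of $Y$ is a nonzero noninvertible element of $A_{F(Y)}$, so this algebra of prime degree is split. Thus each $M(Y)$ is over $\XX$, and so is $M$. By part 2, extended to $K$, the motive $M$ is $K$-split. Lemma \ref{Descent} now shows that its slice filtration is finite and has the stated slices. Finally, (\ref{Triangle}) shows that $\Piece{q}M\to\Piece{q}M(G)$ is an isomorphism for $1\le q<n^2$.
\end{proof}

For each weight $j$, this finite filtration gives a spectral sequence
$$
E_2^{p,q}=H^{p+q,j}(\Piece{q}M)\Rightarrow H^{p+q,j}(M),
$$
whose differential $d_2$ is by construction induced by the boundaries $\partial_q$ of $M$. For $j<n^2$ it converges to $\widetilde H^{*,j}(G)$.

To express the answer through the Brauer class, recall that $H^{3,1}(\XX)$ is canonically isomorphic to $\ker(\mathrm{Br}(F)\to\mathrm{Br}(K))$ \cite{MS}, and that by Amitsur's theorem this kernel is generated by $[A]$. We use these facts only to regard $[A]$ as a generator of $H^{3,1}(\XX)$, of order dividing $n$.

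\begin{theorem}[Shinder]
\label{Differential}
There is an integer $c$, prime to $n$ and depending only on $A$, with the following property. For $1\le q\le\frac{n(n+1)}2$, the boundary
$$
\partial_q:\bigoplus_{|I|=q}\ZX(q)[2q-l(I)]\to\bigoplus_{|J|=q+1}\ZX(q+1)[2q+3-l(J)]
$$
of $M$, which induces $d_2$, has the component
$$
\partial_{I,J}=i_t\cdot c\cdot[A]\in H^{3,1}(\XX)
$$
if $l(J)=l(I)$ and $J$ results from $I$ by replacing one element $i_t$ with $i_t+1$. All its other components are zero.
\end{theorem}

\begin{proof}
By Lemma \ref{Delta}, $\delta$ is also a generator of $H^{3,1}(\XX)$, so $\delta=c\,[A]$ with $c$ prime to $n$. Since $n\ge3$ we have $q+1<n^2$, so $M\to M(G)$ is an isomorphism on the slices of weights $q$ and $q+1$. It therefore identifies the boundary $\partial_q$ of $M$ with that of $M(G)$, which is given by Theorem \ref{General}.
\end{proof}

\end{document}
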